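\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Collapsibility of Tolerance Complexes Via Nonfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lew conjectured a bound on the collapsibility number of the $t$-tolerance complex of a $d$-collapsible complex. We prove their bound up to a factor $O(d^3)$ that does not depend on $t$. For every fixed $d\geq 1$ this gives the optimal order of growth, $t^d$. The main step is to collapse the full simplex onto an arbitrary $d$-collapsible complex.
\end{abstract}
\maketitle

\section{Introduction}
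Let $K$ be a simplicial complex on a finite set $V$. A face $\sigma$ is \emph{free} if it lies in exactly one maximal face. If moreover $|\sigma|\leq d$, then removing all faces that contain $\sigma$ is an \emph{elementary $d$-collapse}. The complex $K$ is \emph{$d$-collapsible} if such steps can remove all of its faces, and its \emph{collapsibility number} is
$$
C(K)=\min\{d \mid K \text{ is $d$-collapsible}\}.
$$
Collapsibility is a combinatorial property that underlies many Helly-type theorems. Wegner~\cite{We} showed that the nerve of a finite family of convex sets in $\mathbb{R}^d$ is $d$-collapsible. He also showed that a $d$-collapsible complex is \emph{$d$-Leray}, that is, its induced subcomplexes have no reduced homology in degrees $\geq d$. Leray numbers can be followed through natural constructions by exact sequences. For instance, Kalai and Meshulam~\cite{KM} proved that a union of $m$ complexes, each $d$-Leray, is $(m(d+1)-1)$-Leray. These arguments do not produce collapses.

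One construction that comes from geometry is the \emph{$t$-tolerance complex}
$$
\T_t(K)=\{S\subseteq V \mid S\setminus W\in K \text{ for some } W\subseteq V \text{ with } |W|\leq t\}.
$$
When $K$ is a nerve, it records the subfamilies that have a common point once at most $t$ members are discarded. Let $\eta(r,s)$ be the Erd\H{o}s--Gallai number, the largest number of vertices covered by an $r$-uniform hypergraph that is edge-minimal with covering number $s$ (see~\cite{Tu} for estimates). Motivated by the tolerant Helly theorem of Montejano and Oliveros~\cite{MO}, Kim and Lew~\cite[Conj.1.4]{KL} conjectured that every $d$-collapsible complex $K$ satisfies
\begin{equation}\label{eq:KL}
C(\T_t(K))\leq \eta(d+1,t+1)-1.
\end{equation}
They proved the weaker conclusion that $\T_t(K)$ is $h(t,d)$-Leray, for a function $h$ that is exponential in $t$ when $d\geq 2$ \cite[Thm.1.5]{KL}. Selvaraja~\cite{Sel} treats the case $d=1$ and complexes with at most $d+1$ facets. For general $d$-collapsible complexes with $d\geq 2$, these papers give no bound on $C(\T_t(K))$ in terms of $d$ and $t$.

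We give such a bound, and a similar one for unions.

\begin{theorem}\label{thm:main}
Let $d\geq 1$ and $t\geq 0$.

(i) If $K_1,\ldots,K_m$ are $d$-collapsible complexes on $V$, then:
$$C(K_1\cup\cdots\cup K_m)\leq (m-1)\binom{d+2}{2}+d.$$

(ii) If $K$ is $d$-collapsible, then:
$$C(\T_t(K))\leq 16\binom{d+2}{3}\binom{d+t}{d}.$$
Further, some $d$-collapsible $K$ has $C(\T_t(K))\geq\binom{d+t}{d}+d+t-1$.
\end{theorem}

Thus, for fixed $d$, the largest value of $C(\T_t(K))$ has order exactly $t^d$. Since $\binom{d+t}{d}\leq \eta(d+1,t+1)-1$ (Remark~\ref{rem:eta}), inequality~(\ref{eq:KL}) holds up to the factor $16\binom{d+2}{3}$. We do not prove (\ref{eq:KL}) itself.

Both parts rest on Theorem~\ref{thm:nonfaces}, which turns a collapse of $K$ into a collapse of the full simplex onto $K$. Its proof is a combinatorial form of the dimension reduction in Seidel's algorithm for linear programming~\cite{Sei}. For part (ii) we combine it with the skew Bollob\'as inequality, which Lew~\cite{Le}, building on Matou\v{s}ek and Tancer~\cite{MT}, used to bound other collapsibility numbers. That combination gives order $t^{d+1}$. To reach $t^d$ we adapt the crown reduction from Abu-Khzam's kernel for the hitting set problem~\cite{AK}.

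\textbf{Outline}: Section~2 restates collapsibility in terms of interval partitions, Section~3 contains the proof of Theorem~\ref{thm:main}, and Section~4 lists some questions.

\section{Preliminaries}\label{pre}
Here we fix notation and collect the tools for Section~3. A \emph{simplicial complex} on $V$ is a family $K\subseteq 2^V$ that is closed under taking subsets. We allow the void complex $K=\emptyset$, and we do not require singletons to be faces. A \emph{nonface} is a member of $2^V\setminus K$, and a \emph{missing face} is a minimal nonface. A \emph{cover} of a family of sets is a set that meets each of its members.

For $\sigma\subseteq\tau\subseteq V$, the \emph{interval} $[\sigma,\tau]$ is $\{S\mid \sigma\subseteq S\subseteq\tau\}$, and $\sigma$ is its \emph{bottom}. A \emph{list} for a family $\F\subseteq 2^V$ is a partition of $\F$ into intervals $I_1,\ldots,I_m$ such that
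\begin{equation}\label{eq:mono}
S\in I_i,\quad S'\in I_j,\quad S\subseteq S' \quad\Longrightarrow\quad j\leq i.
\end{equation}
It is a \emph{$k$-list} if all its bottoms have size at most $k$. The empty family has a $k$-list for every $k\geq -1$. The following reformulation of collapsibility is standard.

\begin{lemma}\label{lem:list}
Let $L\subseteq K$ be complexes. Then $K\setminus L$ has a $k$-list if and only if elementary $k$-collapses can reduce $K$ to $L$. In particular, $K$ is $k$-collapsible if and only if it has a $k$-list.
\end{lemma}

\begin{proof}
A collapse at a free face $\sigma$, contained in the maximal face $\tau$, removes $[\sigma,\tau]$ and leaves no superset of a removed face. So a sequence of $k$-collapses gives a $k$-list.

Conversely, let $I_i=[\sigma_i,\tau_i]$, $1\leq i\leq m$, be a $k$-list for $K\setminus L$. Suppose that we have reached the complex $L\cup I_i\cup\cdots\cup I_m$. A face of it that contains $\sigma_i$ is not in $L$, as $\sigma_i\notin L$. By (\ref{eq:mono}) it lies in $I_i$. Hence $\sigma_i$ is free, and the collapse at $\sigma_i$ removes exactly $I_i$.
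\end{proof}

\begin{lemma}[Wegner~\cite{We}]\label{lem:helly}
Every missing face of a $k$-collapsible complex has size at most $k+1$.
\end{lemma}

\begin{proof}
Let $\mu\neq\emptyset$ be a missing face. In a $k$-list, let $[\sigma,\tau]$ be the first interval that contains a set $\mu\setminus\{x\}$ with $x\in\mu$. Suppose that some $y\in\mu\setminus\{x\}$ is not in $\sigma$. Then $\mu\setminus\{y\}$ is a face containing $\sigma$, so it lies in $[\sigma,\tau]$ by (\ref{eq:mono}) and the choice of the interval. This gives $\mu\subseteq\tau$, which is impossible. So $\sigma=\mu\setminus\{x\}$.
\end{proof}

We will build lists from decision trees. A \emph{query} is a list for $2^V$. Its \emph{answer} on a set $S\subseteq V$ is the interval that contains $S$. A \emph{procedure} for $\F$ makes finitely many queries on an input $S$ and then correctly declares whether $S\in\F$. Each of its actions must be determined by the earlier answers alone. The \emph{certificate} of $S$ is the union of the bottoms of all the answers it receives.

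\begin{lemma}\label{lem:tree}
If $\F$ has a procedure in which every $S\in\F$ has a certificate of size at most $k$, then $\F$ has a $k$-list.
\end{lemma}

\begin{proof}
The sets that receive a given sequence of answers form the intersection of those answers. This is an interval, its bottom is the certificate, and it lies either inside $\F$ or outside $\F$. Order these intervals lexicographically by the positions of the answers in their queries. Suppose that $S\subseteq S'$ receive different sequences. At the first difference the same query is made on both, and by (\ref{eq:mono}) the answer on $S'$ comes earlier. So the intervals inside $\F$ form a $k$-list.
\end{proof}

We also need K\H{o}nig's theorem, that in a bipartite graph a maximum matching and a minimum vertex cover have the same size, and the skew Bollob\'as inequality:

\begin{theorem}[Frankl~\cite{Fr}, Kalai~\cite{Ka}]\label{thm:skew}
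Let $A_1,\ldots,A_n$ be sets of size at most $a$, and $B_1,\ldots,B_n$ sets of size at most $b$. If $A_l\cap B_l=\emptyset$ for all $l$, and $A_j\cap B_l\neq\emptyset$ for all $j<l$, then $n\leq\binom{a+b}{a}$.
\end{theorem}

\section{Main Results}
Put $D=\binom{d+2}{2}$. A $d$-list for $K$ gives small certificates for the faces of $K$. To handle unions and tolerance we need them for the nonfaces as well, so we begin with these.

\begin{theorem}\label{thm:nonfaces}
If $K$ is a $d$-collapsible complex on $V$, then $2^V\setminus K$ has a $D$-list. Equivalently, elementary $D$-collapses reduce $2^V$ to $K$.
\end{theorem}

\begin{proof}
We use induction on $d\geq -1$, for all complexes with a $d$-list. If $K$ is void, which is forced when $d=-1$, then $[\emptyset,V]$ is a $0$-list for $2^V\setminus K$. So let $d\geq 0$ and $\emptyset\in K$, and let $I_i=[\sigma_i,\tau_i]$, $1\leq i\leq m$, be a $d$-list for $K$.

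Order $V$ linearly. For $S\subseteq V$, write $S_{<x}$ for the set of elements of $S$ smaller than $x$, and define $S_{\leq x}$ and $S_{>x}$ likewise. For a nonface $S$, let $x(S)$ be the least $x\in S$ with $S_{\leq x}\notin K$. Then $S_{<x(S)}$ is a face, and we let $i(S)$ be the index of the interval that contains it. Partition the nonfaces into the classes
$$\F_{x,i}=\{S\notin K\mid x(S)=x,\ i(S)=i\},$$
ordered lexicographically by $(x,i)$. If $S\subseteq S'$ are nonfaces then $x(S')\leq x(S)$, and in case of equality $i(S')\leq i(S)$ by (\ref{eq:mono}). So it suffices to find a $D$-list for each class and to concatenate these lists.

Fix a nonempty class $\F_{x,i}$. Then $\sigma_i\subseteq V_{<x}$. Also $x\notin\tau_i$, since otherwise $S_{\leq x}\subseteq\tau_i$ for $S\in\F_{x,i}$. Put
$$R=(\tau_i\setminus\sigma_i)_{<x},\qquad Y=\{\rho\subseteq R\mid \sigma_i\cup\rho\cup\{x\}\in K\}.$$
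Then $Y$ is a complex on $R$, and
\begin{equation}\label{eq:class}
\F_{x,i}=\{\sigma_i\cup\rho\cup\{x\}\cup\beta \mid \rho\in 2^R\setminus Y,\ \beta\subseteq V_{>x}\}.
\end{equation}

\textbf{Claim:} $Y$ has a $(d-1)$-list.

Proof of Claim: Let $Y_j=\{\rho\subseteq R\mid \sigma_i\cup\rho\cup\{x\}\in I_j\}$. A nonempty $Y_j$ equals $[\sigma_j\cap R,\tau_j\cap R]$, and the nonempty $Y_j$, in order, form a list for $Y$. Let $\rho\in Y_j$. We have $j\neq i$, as $x\notin\tau_i$. If $x\notin\sigma_j$, then $\sigma_i\cup\rho$ lies in both $I_j$ and $I_i$, which is impossible. So $x\in\sigma_j$, and since $x\notin R$ we get $|\sigma_j\cap R|\leq d-1$. This proves the claim.

By induction $2^R\setminus Y$ has a $\binom{d+1}{2}$-list. Replace each of its intervals $[\alpha,\alpha']$ by
$$[\sigma_i\cup\alpha\cup\{x\},\ \sigma_i\cup\alpha'\cup\{x\}\cup V_{>x}].$$
By (\ref{eq:class}) this is a list for $\F_{x,i}$. Its bottoms have size at most $d+1+\binom{d+1}{2}=D$.
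\end{proof}

We will use two kinds of queries.

Let $K$ be $d$-collapsible. A $D$-list for $2^V\setminus K$, followed by a $d$-list for $K$, is a list $[\sigma_j,\tau_j]$ for $2^V$. For $W\subseteq V$, let $Q_K(W)$ be the query formed by the intervals $[\sigma_j,\tau_j\cup W]$ with $\sigma_j\cap W=\emptyset$, in the same order. Its answer on $S$ identifies the interval $[\sigma_j,\tau_j]$ that contains $S\setminus W$, and so tells us whether $S\setminus W\in K$. If $S\setminus W\in K$, the bottom of the answer has size at most $d$. Otherwise the bottom is a nonface of size at most $D$ contained in $S\setminus W$.

For $R=\{x_1,\ldots,x_r\}\subseteq V$, let $P(R)$ be the query formed by the intervals $[\{x_i\},V\setminus\{x_1,\ldots,x_{i-1}\}]$ for $1\leq i\leq r$, followed by $[\emptyset,V\setminus R]$. It returns the first element of $S\cap R$, or reports that there is none.

With these in hand we turn to Theorem~\ref{thm:main}.

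\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Make the queries $Q_{K_1}(\emptyset),\ldots,Q_{K_m}(\emptyset)$ in turn, and stop as soon as $S$ is found to be a face of some $K_j$. A face of the union has a certificate of size at most $(m-1)D+d$. Now apply Lemmas~\ref{lem:tree} and~\ref{lem:list}.

(ii) We may assume that $\emptyset\in K$. We describe a procedure for $\T_t(K)$. On input $S$ it maintains the following data, all empty at the start:
\begin{itemize}
\item missing faces $\mu_1,\ldots,\mu_n\subseteq S$ of $K$, with union $U$;
\item a family $\Lambda$ of $d$-element subsets of $U$;
\item a matchable set $X\subseteq S\setminus U$.
\end{itemize}
Here $X\subseteq V\setminus U$ is \emph{matchable} if there is an injection $f:X\to\Lambda$ with $f(x)\cup\{x\}\notin K$ for all $x\in X$. For $U\subseteq A\subseteq V$, let $\HH(A)$ consist of all nonfaces contained in $U$ and all nonfaces of the form $\lambda\cup\{x\}$ with $\lambda\in\Lambda$ and $x\in A\setminus U$. Every choice below is made by a rule fixed in advance, so it depends only on the earlier answers.

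\emph{Step 1.} Let $R$ be the set of $x\in V\setminus(U\cup X)$ for which $X\cup\{x\}$ is matchable, and make the query $P(R)$. If it returns an element, add that element to $X$ and repeat Step 1. Otherwise put $Z=V\setminus R$, so that $U\cup X\subseteq S\subseteq Z$, and go to Step 2.

\emph{Step 2.} If $\HH(Z)$ has no cover of size at most $t$, declare $S\notin\T_t(K)$ and stop. Otherwise choose such a cover $W_{n+1}$ and make the query $Q_K(W_{n+1})$. If $S\setminus W_{n+1}\in K$, declare $S\in\T_t(K)$ and stop. Otherwise go to Step 3.

\emph{Step 3.} Choose a missing face $\mu_{n+1}$ inside the bottom of the last answer, and put
$$\lambda_{n+1}=\mu_{n+1}\cap U,\qquad \nu_{n+1}=\mu_{n+1}\setminus U.$$
If $|\lambda_{n+1}|=d$, add $\lambda_{n+1}$ to $\Lambda$. Replace $U$ by $U\cup\mu_{n+1}$, replace $X$ by $X\setminus\mu_{n+1}$, increase $n$ by one, and return to Step 1.

The set $W_l$ is disjoint from $\mu_l$, and it meets every nonface contained in $\mu_1\cup\cdots\cup\mu_{l-1}$. Hence
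\begin{equation}\label{eq:skew}
\mu_l\cap W_l=\emptyset,\qquad \mu_j\cap W_l\neq\emptyset \ \text{ for } j<l,\qquad \nu_l\neq\emptyset.
\end{equation}
So $U$ grows at each Step 3, while $X$ grows at each repetition of Step 1, and the procedure stops.

\textbf{Claim One:} In Step 2, if $\HH(U\cup X)$ has a cover of size at most $t$, then so does $\HH(Z)$.

Proof of Claim: Let $\Gamma$ be the bipartite graph with sides $Z\setminus U$ and $\Lambda$ in which $y$ is adjacent to $\lambda$ when $\lambda\cup\{y\}\notin K$. An injection $f:X\to\Lambda$ as above is a matching of $\Gamma$. It is a maximum matching. Indeed, an augmenting path would make $X\cup\{y\}$ matchable for some $y\in Z\setminus(U\cup X)$, contrary to the definition of $Z$.

By K\H{o}nig's theorem $\Gamma$ has a vertex cover of size $|X|$. Such a cover consists of one end of each matching edge, so it has the form $X_0\cup f(X\setminus X_0)$ with $X_0\subseteq X$. As $d\geq 1$, we can fix an element $u(x)\in f(x)$ for each $x\in X\setminus X_0$. Given a cover $W$ of $\HH(U\cup X)$, put
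$$W'=\big(W\cap(U\cup X_0)\big)\cup\{u(x)\mid x\in W\cap(X\setminus X_0)\}.$$
Then $|W'|\leq|W|$, and $W'$ meets every nonface contained in $U$.

Now let $y$ be adjacent to $\lambda$ in $\Gamma$. We show that $W'$ meets $\lambda\cup\{y\}$. This is clear if $W$ meets $\lambda$, so assume that it does not. If $y\in X_0$, then $\lambda\cup\{y\}\in\HH(U\cup X)$, so $y\in W$ and hence $y\in W'$. If $y\notin X_0$, then $\lambda=f(x)$ for some $x\in X\setminus X_0$. In this case $\lambda\cup\{x\}\in\HH(U\cup X)$, so $x\in W$ and $u(x)\in W'\cap\lambda$. This proves Claim One.

It follows that the procedure is correct. A declaration $S\in\T_t(K)$ is true by definition. Conversely, suppose that $S\setminus W\in K$ with $|W|\leq t$. Then $W$ meets every nonface contained in $S$, and in particular it covers $\HH(U\cup X)$. By Claim One the procedure never declares $S\notin\T_t(K)$.

\textbf{Claim Two:} With $B=\binom{d+t}{d}$, we always have $n\leq 4dB$ and $|\Lambda|\leq 3dB$.

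Proof of Claim: By Lemma~\ref{lem:helly} and (\ref{eq:skew}), $|\lambda_l|\leq d$ for every $l$. Call $l$ \emph{large} if $|\lambda_l|=d$, and \emph{small} otherwise. Put
$$N(l)=\{j<l\mid \lambda_j\cap W_l=\emptyset\}.$$
For $j\in N(l)$ the set $W_l$ meets $\nu_j$, by (\ref{eq:skew}). The sets $\nu_j$ are pairwise disjoint, so $|N(l)|\leq t$.

Color the small indices in increasing order with $t+1$ colors, giving $l$ a color that does not occur on $N(l)$. In each color class the pairs $(\lambda_l,W_l)$ satisfy the hypotheses of Theorem~\ref{thm:skew}. So the number of small indices is at most
$$(t+1)\binom{d-1+t}{d-1}=\frac{(t+1)d}{d+t}\,B\leq dB.$$

If $l$ is large, then $\mu_l=\lambda_l\cup\{y\}$ with $y\in Z\setminus U$, where $Z$ and $U$ are taken at the time when $W_l$ is chosen. Had $\lambda_l$ been in $\Lambda$ at that time, $W_l$ would have met $\mu_l$. Thus the sets $\lambda_l$ with $l$ large are distinct.

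Color the large indices in increasing order with $d$ new colors, giving $l$ the one that occurs least often on $N(l)$. Then at most $s=\lfloor t/d\rfloor$ indices $j\in N(l)$ have the color of $l$. For each of them add to $W_l$ an element of $\lambda_j\setminus\lambda_l$, and call the result $W_l'$. Now $|W'_l|\leq t+s$, the set $W'_l$ is disjoint from $\lambda_l$, and it meets $\lambda_j$ for every earlier $j$ of the same color. By Theorem~\ref{thm:skew} each color class has size at most
$$\binom{d+t+s}{d}=B\prod_{i=1}^{d}\Big(1+\frac{s}{t+i}\Big)\leq B\Big(1+\frac1d\Big)^d\leq 3B.$$
So there are at most $3dB$ large indices. This proves Claim Two.

We now bound the certificate of a set $S\in\T_t(K)$. The queries in Step 2 contribute $n$ bottoms of size at most $D$, whose union contains $U$, and one last bottom of size at most $d$. An element returned in Step 1 leaves $X$ only by entering $U$. So Step 1 contributes only the final set $X$ in addition, and $|X|\leq|\Lambda|$. The certificate therefore has size at most
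\begin{equation}\label{eq:cert}
nD+|\Lambda|+d\ \leq\ 4dB(D+1)\ \leq\ \frac{16}{3}\,dDB\ =\ 16\binom{d+2}{3}\binom{d+t}{d},
\end{equation}
where we used $D\geq 3$. Lemmas~\ref{lem:tree} and~\ref{lem:list} give the upper bound.

For the lower bound we use a standard example from the theory of critical hypergraphs (cf.~\cite{Tu}). Let $V$ consist of a set $H$ of size $d+t$ and one further vertex $x_A$ for each $d$-element subset $A\subseteq H$. Let $K$ consist of the sets $S$ with $|S\cap H|<d$, and the sets $S$ with $|S\cap H|=d$ and $x_{S\cap H}\notin S$. The faces with a given trace $A$ on $H$ form an interval with bottom $A$. Ordering these intervals by decreasing $|A|$ gives a $d$-list, so $K$ is $d$-collapsible.

To reach a face of $K$ by deleting at most $t$ vertices from $V$, we would have to delete exactly $t$ vertices of $H$. This leaves some $d$-element set $A\subseteq H$ together with $x_A$, so $V\notin\T_t(K)$. On the other hand, $V\setminus((H\setminus A)\cup\{x_A\})\in K$ for every such $A$. Each vertex lies in one of the $(t+1)$-element sets $(H\setminus A)\cup\{x_A\}$ when $t\geq 1$, so then all proper subsets of $V$ lie in $\T_t(K)$. For $t=0$ this is immediate. Thus $V$ is a missing face of $\T_t(K)$, and Lemma~\ref{lem:helly} gives $C(\T_t(K))\geq |V|-1=B+d+t-1$.
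\end{proof}

\begin{remark}\label{rem:eta}
Montejano and Oliveros~\cite{MO} proved that if all missing faces of $K$ have size at most $d+1$, then all missing faces of $\T_t(K)$ have size at most $\eta(d+1,t+1)$; see \cite[Thm.1.2]{KL}. The example above therefore gives $\eta(d+1,t+1)\geq\binom{d+t}{d}+d+t$, as used in the introduction.
\end{remark}

\section{Further Research}
Theorem~\ref{thm:main} determines the growth in $t$, but not the dependence on $d$. Most of the loss comes from Theorem~\ref{thm:nonfaces}. Let $D^*(d)$ be the least $k$ such that elementary $k$-collapses reduce $2^V$ to $K$ for every $d$-collapsible complex $K$ on every finite set $V$. The boundary of a $d$-dimensional simplex shows that $D^*(d)\geq d+1$, and we have shown that $D^*(d)\leq\binom{d+2}{2}$.

\begin{question}
What is the order of growth of $D^*(d)$?
\end{question}

Our procedures work with $D^*(d)$ in place of $D$. So a linear bound would give $O(md)$ in Theorem~\ref{thm:main}(i), which is the order of the Kalai--Meshulam bound for Leray numbers.

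It would also settle the growth in $d$ for fixed $t$. For $S\in\T_t(K)$, apply Theorem~\ref{thm:skew} to the pairs $(\mu_1,W_1),\ldots,(\mu_n,W_n),(\emptyset,W_{n+1})$ to get $n+1\leq\binom{d+t+1}{t}$. As $|\Lambda|\leq n$, the left side of (\ref{eq:cert}) then yields
$$C(\T_t(K))\leq (D^*(d)+1)\binom{d+t+1}{t}.$$
For fixed $t$ this is $O(d^{t+2})$, while the right side of (\ref{eq:KL}) is $O(d^{t+1})$.

\begin{question}
Is there an absolute constant $c$ such that $C(\T_t(K))\leq c\,\eta(d+1,t+1)$ for all $d$, all $t$ and all $d$-collapsible complexes $K$?
\end{question}

\end{document}
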